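\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cont}{cont}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}

\begin{document}
\baselineskip 16pt

\begin{center}
{\Large\bf Quantum Hurwitz numbers without character theory}
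\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Harnad showed that the hypergeometric 2D Toda $\tau$-function built from the
Macdonald kernel generates $(q,t)$-weighted counts both of paths in the Cayley
graph of $S_n$ and of branched coverings of the sphere. We give a short,
self-contained proof. The two counts arise by multiplying out one product in
the group algebra in two different orders. This product defines an operator on
symmetric functions that is self-adjoint and triangular, hence diagonal in the
Schur basis, and each eigenvalue is read off from a single tensor. Irreducible
characters, the Frobenius formula, the spectral theorem for Jucys--Murphy
elements and the hook-content formula are not needed. Three slips in the
printed definition of the geometrical numbers are corrected.
\end{abstract}

\tableofcontents

\section{Introduction: paths, coverings and content products}

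The use of Toda $\tau$-functions to enumerate branched coverings began with
Pandharipande \cite{P} and Okounkov \cite{Ok}. Guay-Paquet, Harnad and Orlov
\cite{GH1,GH2,HO} extended it to general $\tau$-functions of hypergeometric
type \cite{OrS}, whose Schur function coefficients are products over the
contents of a Young diagram (see \cite{H2} for a survey). In \cite{H}, Harnad
took the weights from the Macdonald kernel, with parameters $q$, $t$ and
$\bc=(c_1,c_2,\dots)$. His main result \cite[Theorems 2.2 and 2.5]{H} says that
the power sum coefficients of the resulting $\tau$-function are weighted numbers
of paths in the Cayley graph of $S_n$, and that these are polynomials in $t$
whose coefficients are weighted numbers of branched coverings.

The proof in \cite{H}, like that in \cite{GH2}, rests on four results from
representation theory:
\begin{enumerate}
\item[(i)] the orthogonality of the irreducible characters of $S_n$, and the
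formula for the central idempotents;
\item[(ii)] the Frobenius formula relating these characters to Schur functions;
\item[(iii)] the theorem of Jucys \cite{Ju} and Murphy \cite{Mu} giving the
eigenvalues of their elements in irreducible representations;
\item[(iv)] the hook-content formula.
\end{enumerate}
The argument can be shortened, since Jucys' factorization (Lemma~\ref{jucys}
below) allows either of (iii) and (iv) to replace the other, but three of the
four then remain. A proof of the Schur expansion that avoids representation
theory was found by Chapuy and Do\l\k{e}ga \cite{CD}. It extends to the Jack
deformation, but requires a combinatorial decomposition of constellations and a
long analysis of the resulting differential operators.

The proof given here uses none of (i)--(iv), and no differential equations.
About Schur functions it assumes only that they are orthonormal and have leading
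term $m_\lambda$. The place of (i)--(iv) is taken by Lemma~\ref{diagonal}, which
is proved in about a page from the pigeonhole principle and the fact that a
symmetric triangular matrix is diagonal. The path interpretation
(Theorem~\ref{paths}) and the covering interpretation (Theorem~\ref{coverings})
then follow by expanding products. All parameters are kept general. The
definition of the geometrical numbers printed in \cite{H} has to be amended by a
sign, a normalizing factor and a summation range. The amendments are listed in
Remark~\ref{corrections} and shown to be necessary in Section~\ref{examples},
which also treats special values of the parameters.

The individual devices are classical. Combining self-adjointness with
triangularity is Macdonald's method for constructing his polynomials
\cite[Sec.~VI.4]{Mac}. The operators to which we apply it were studied by
Goulden \cite{Go}, for the class of transpositions, and by Lascoux and Thibon
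\cite{LT}, who take their eigenvalues from (iii). The trace formula
(\ref{trace}) is Schur's. The tensor $w_\lambda$ is the usual highest weight
vector, (\ref{garnir}) is the simplest Garnir relation \cite[Sec.~7]{Ja}, and
the use of such relations to produce contents goes back to Murphy \cite{Mu}.
Our contribution is to combine these into a direct proof of the theorem. Each
is proved where it is used.

\section{Schur functions, central elements and quantum weighted enumeration}

\subsection{Symmetric functions and the weight generating function}

We use the notation of \cite{Mac}. A partition $\mu$ has weight $|\mu|$, length
$\ell(\mu)$ and colength $\ell^*(\mu):=|\mu|-\ell(\mu)$. The product of the
factorials of the multiplicities of its parts is $|\aut(\mu)|$, and
$z_\mu:=|\aut(\mu)|\prod_i\mu_i$. The conjugacy class $\cyc(\mu)\subset S_n$ of
cycle type $\mu$ has $n!/z_\mu$ elements and is closed under inversion.

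Let $\Lambda^n$ be the space of symmetric functions of degree $n$ over $\Qb$,
viewed as polynomials in $x_1,\dots,x_n$, with scalar product
$(p_\mu,p_\nu)=z_\mu\delta_{\mu\nu}$. Order partitions and monomials
lexicographically, and let $\Lambda_{<\lambda}\subset\Lambda^n$ be the span of
the monomial symmetric functions $m_\kappa$ with $\kappa<\lambda$. The Schur
functions satisfy
\begin{equation}
s_\lambda\equiv m_\lambda \pmod{\Lambda_{<\lambda}},\qquad
(s_\lambda,s_\kappa)=\delta_{\lambda\kappa}.
\label{schur}
\end{equation}
Both properties are elementary consequences of their definition as ratios of
alternants \cite[Secs.~I.3, I.4]{Mac}. Write symmetric functions in terms of flow
variables by setting $p_i(\bt)=it_i$ and $p_i(\bs)=is_i$. Orthonormality is then
equivalent to
\begin{equation}
\sum_{|\lambda|=n}s_\lambda(\bt)s_\lambda(\bs)
=\sum_{|\nu|=n}z_\nu^{-1}p_\nu(\bt)p_\nu(\bs).
\label{cauchy}
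\end{equation}

Let $z,q,t,c_1,c_2,\dots$ be indeterminates; all infinite sums and products are
formal. The weight generating function of \cite{H} is
\begin{equation}
M(z):=\prod_{i\ge1}\prod_{k\ge0}\frac{1-tzc_iq^k}{1-zc_iq^k}
=\sum_{j\ge0}g_j(\bc,q,t)z^j,
\qquad g_\lambda:=\prod_i g_{\lambda_i},
\label{M}
\end{equation}
and the associated $\tau$-function, at lattice site $N=0$, is
\begin{equation}
\tau^{M(q,t,\bc,z)}(\bt,\bs):=\sum_\lambda
\Big(\prod_{(i,j)\in\lambda}M\big(z(j-i)\big)\Big)s_\lambda(\bt)s_\lambda(\bs).
\label{tau}
\end{equation}
Here $(i,j)$ is the box in row $i$ and column $j$. The multiset of contents
$j-i$ of the boxes of $\lambda$ is denoted $\cont\lambda$.

For any series $\Phi(u)=1+\sum_{j\ge1}\Phi_ju^j$ over a commutative ring,
choosing one term from each factor gives
\begin{equation}
\prod_i\Phi(zy_i)=\sum_\lambda z^{|\lambda|}\,m_\lambda(y_1,y_2,\dots)\,
\Phi_{\lambda_1}\cdots\Phi_{\lambda_{\ell(\lambda)}}.
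\label{expand}
\end{equation}

\subsection{The central element $M_n$}

Let $C_\mu\in\Qb[S_n]$ be the sum of the elements of $\cyc(\mu)$. For $Z$ in the
group algebra, let $[\id]Z$ be its coefficient at the identity, and put
\begin{equation}
\langle Z\rangle_{\mu\nu}:=\frac1{n!}[\id]\,ZC_\mu C_\nu
=\langle Z\rangle_{\nu\mu}.
\label{bracket}
\end{equation}
The Jucys--Murphy elements are $\JJ_b:=\sum_{a<b}(a\,b)$, for $1\le b\le n$.
They commute with each other, because $\JJ_b$ commutes with $S_{b-1}$.

\begin{lemma}[Jucys \cite{Ju}]
\label{jucys}
\begin{equation}
E(u):=\prod_{b=1}^n(1+u\JJ_b)=\sum_{|\mu|=n}u^{\ell^*(\mu)}C_\mu .
\end{equation}
Hence $f(\JJ):=f(\JJ_1,\dots,\JJ_n)$ is central for every symmetric
polynomial $f$.
\end{lemma}

\begin{proof}
Each element of $S_n$ is uniquely of the form $h$ or $h\,(a\,n)$, with
$h\in S_{n-1}$ and $a<n$. In the first case its colength is that of $h$. In the
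second, $n$ is inserted into a cycle of $h$, and the colength rises by one. The
formula follows by induction on $n$. It shows that the elementary symmetric
polynomials in the $\JJ_b$ are central, and these generate all the others.
\end{proof}

Both kinds of weighted Hurwitz numbers will come from the element
\begin{equation}
M_n:=\prod_{b=1}^nM(z\JJ_b)
=\prod_{b=1}^n\prod_{i\ge1}\prod_{k\ge0}
\frac{1-tzc_iq^k\JJ_b}{1-zc_iq^k\JJ_b}.
\label{Mn}
\end{equation}
Grouping its factors by $b$ gives paths, and grouping them by $i$ gives
coverings.

\subsection{Eigenvalues from symmetry and triangularity}

\begin{lemma}
\label{diagonal}
For every symmetric polynomial $f$ in $n$ variables,
\begin{equation}
\sum_{|\lambda|=n}f(\cont\lambda)\,s_\lambda(\bt)s_\lambda(\bs)
=\sum_{|\mu|=|\nu|=n}\langle f(\JJ)\rangle_{\mu\nu}\,p_\mu(\bt)p_\nu(\bs).
\label{master}
\end{equation}
\end{lemma}

\begin{proof}
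By linearity we may assume that $f$ has rational coefficients. Put $Z:=f(\JJ)$
and define an operator $T$ on $\Lambda^n$ by
\begin{equation}
Tp_\nu:=z_\nu\sum_{|\mu|=n}\langle Z\rangle_{\mu\nu}\,p_\mu .
\end{equation}
It is self-adjoint, since
$(Tp_\nu,p_\mu)=z_\mu z_\nu\langle Z\rangle_{\mu\nu}$. We shall show that
\begin{equation}
Ts_\lambda\equiv f(\cont\lambda)\,s_\lambda\pmod{\Lambda_{<\lambda}}.
\label{triangular}
\end{equation}
The matrix of $T$ in the orthonormal basis $\{s_\lambda\}$ is then symmetric and
triangular, so $Ts_\lambda=f(\cont\lambda)s_\lambda$. Applying $T$ to
(\ref{cauchy}) in the variables $\bt$ gives (\ref{master}).

\smallskip\noindent
{\em Step 1: $T$ in terms of traces.}
Let $\ch:\Qb[S_n]\to\Lambda^n$ be the linear map sending each $h\in\cyc(\nu)$ to
$p_\nu$. The coefficient of $p_\mu$ in $\ch(Zh)$ is $[\id]ZhC_\mu$. Since $Z$ is
central, this number is the same for all $n!/z_\nu$ elements $h\in\cyc(\nu)$,
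so it equals $z_\nu\langle Z\rangle_{\mu\nu}$. Thus $T\ch(A)=\ch(ZA)$ for all
$A\in\Qb[S_n]$.

Let $V$ have basis $v_1,\dots,v_n$, and let $S_n$ permute the factors of
$V^{\otimes n}$. Let $X$ be the operator multiplying
$v_{i_1}\otimes\cdots\otimes v_{i_n}$ by $x_{i_1}\cdots x_{i_n}$. A permutation
fixes this basis tensor exactly when the indices are constant on its cycles.
Hence
\begin{equation}
\ch(A)=\tr(XA),\qquad\text{and so}\qquad T\ch(A)=\tr(XZA).
\label{trace}
\end{equation}

\smallskip\noindent
{\em Step 2: an eigenvector of $Z$.}
Label the boxes of $\lambda$ by $1,\dots,n$, going down each column and taking
the columns from left to right. Let $\lambda'_j$ be the height of column $j$.
Viewing wedge products as antisymmetric tensors, put
\begin{equation}
w_\lambda:=(v_1\wedge\cdots\wedge v_{\lambda'_1})\otimes
(v_1\wedge\cdots\wedge v_{\lambda'_2})\otimes\cdots\ \in V^{\otimes n}.
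\end{equation}
Let $b$ label the box $(i,j)$. Each of the $i-1$ labels $a$ above it in its
column gives $(a\,b)w_\lambda=-w_\lambda$. Now let $K$ be the set of labels in
one of the $j-1$ earlier columns, and let $m=|K|$. Only $v_1,\dots,v_m$ occur in
the $m+1$ positions $K\cup\{b\}$ of $w_\lambda$, so antisymmetrizing over these
positions gives zero. That antisymmetrizer is $1-\sum_{a\in K}(a\,b)$ times the
antisymmetrizer over $K$, which multiplies $w_\lambda$ by $m!$. Therefore
\begin{equation}
\sum_{a\in K}(a\,b)\,w_\lambda=w_\lambda .
\label{garnir}
\end{equation}
Adding these contributions gives $\JJ_bw_\lambda=(j-i)w_\lambda$, and hence
$Zw_\lambda=f(\cont\lambda)w_\lambda$.

\smallskip\noindent
{\em Step 3: the leading term.}
Let $A_\lambda$ be the average of $\sgn(h)h$ over the permutations $h$ that
preserve each column. It projects $V^{\otimes n}$ onto
$U:=\bigwedge^{\lambda'_1}V\otimes\bigwedge^{\lambda'_2}V\otimes\cdots$, and the
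central element $Z$ preserves $U$. The products of wedges of the $v_i$ form a
basis of $U$, indexed by the fillings of $\lambda$ that increase strictly down
each column. In this basis $X$ is diagonal, with the monomials of the fillings
as entries. Every entry in row $i$ of such a filling is at least $i$. So the
largest monomial is $x_1^{\lambda_1}x_2^{\lambda_2}\cdots$, and it occurs only
for the basis vector $w_\lambda$. Computing the traces (\ref{trace}) for
$A=A_\lambda$ in this basis, and using Step~2, we find
\begin{equation}
\ch(A_\lambda)\equiv m_\lambda,\qquad
T\ch(A_\lambda)\equiv f(\cont\lambda)\,m_\lambda\pmod{\Lambda_{<\lambda}}
\end{equation}
for every $\lambda$. By the first congruence, the $\ch(A_\kappa)$ with
$\kappa<\lambda$ span $\Lambda_{<\lambda}$. By the second, $T$ preserves this
space. Since $s_\lambda\equiv m_\lambda\equiv\ch(A_\lambda)$, we obtain
(\ref{triangular}).
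\end{proof}

\subsection{The $\tau$-function as generating function for
$F^d_{M(q,t,\bc)}(\mu,\nu)$ and $H^{(d,e)}_{(\bc,q)}(\mu,\nu)$}

\subsubsection{Combinatorial form: weighted paths}

\begin{definition}
Let $|\mu|=|\nu|=n$. A {\em $d$-step path} from $\cyc(\nu)$ to $\cyc(\mu)$
consists of an element $h\in\cyc(\nu)$ and transpositions $(a_r\,b_r)$,
$a_r<b_r$, such that $(a_1\,b_1)\cdots(a_d\,b_d)h\in\cyc(\mu)$. Its
{\em signature} is the partition of $d$ formed by the multiplicities of the
values in $(b_1,\dots,b_d)$. Let $\tilde m^\lambda_{\mu\nu}$ be the number of
such paths with signature $\lambda$. As in \cite{H}, set
\begin{equation}
m^\lambda_{\mu\nu}:=\frac{\prod_i\lambda_i!}{d!}\,\tilde m^\lambda_{\mu\nu},
\qquad
F^d_{M(q,t,\bc)}(\mu,\nu):=\frac1{n!}\sum_{|\lambda|=d}
g_\lambda(\bc,q,t)\,m^\lambda_{\mu\nu}.
\label{F}
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 2.2]{H}}]
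\label{paths}
\begin{equation}
\tau^{M(q,t,\bc,z)}(\bt,\bs)=\sum_{d\ge0}\ \sum_{|\mu|=|\nu|}
z^dF^d_{M(q,t,\bc)}(\mu,\nu)\,p_\mu(\bt)p_\nu(\bs).
\end{equation}
\end{theorem}

\begin{proof}
The number of paths with a given sequence $(b_1,\dots,b_d)$ is
$n!\langle\JJ_{b_1}\cdots\JJ_{b_d}\rangle_{\mu\nu}$. The $\JJ_b$ commute, and
each monomial of $m_\lambda(\JJ)$ arises from $d!/\prod_i\lambda_i!$ sequences.
So $m^\lambda_{\mu\nu}=n!\langle m_\lambda(\JJ)\rangle_{\mu\nu}$, and
(\ref{expand}) with $\Phi=M$ and $y_b=\JJ_b$ gives
\begin{equation}
\langle M_n\rangle_{\mu\nu}=\sum_{d\ge0}z^dF^d_{M(q,t,\bc)}(\mu,\nu).
\label{MnF}
\end{equation}
Now apply Lemma~\ref{diagonal} to the coefficient of each power of $z$ in
$\prod_{b=1}^nM(zy_b)$, and sum over $n$.
\end{proof}

\subsubsection{Geometrical form: weighted branched coverings}

The pure Hurwitz number is
\begin{equation}
H(\mu^{(1)},\dots,\mu^{(k)}):=\frac1{n!}[\id]\,C_{\mu^{(1)}}\cdots C_{\mu^{(k)}}.
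\label{hurwitz}
\end{equation}
Through monodromy, it counts the possibly disconnected $n$-sheeted coverings of
the sphere with these profiles over $k$ given points, each divided by its number
of automorphisms \cite{LZ}.

Call a list $\bmu=(\mu^{(1)},\dots,\mu^{(k)})$ of partitions of $n$ {\em sorted}
if its colengths $\rho_r:=\ell^*(\mu^{(r)})$ form a partition
$\rho=(\rho_1\ge\cdots\ge\rho_k>0)$. Write $\|\bmu\|:=|\rho|$ and
$C_\bmu:=\prod_rC_{\mu^{(r)}}$. The two quantum weights of \cite{GH2,H} are
\begin{align}
W_{E(q)}(\bmu)&:=\frac1{|\aut(\rho)|}\sum_{\sigma\in S_k}\
\sum_{0\le i_1<\cdots<i_k}q^{i_1\rho_{\sigma(1)}+\cdots+i_k\rho_{\sigma(k)}},
\label{WE}\\
W_{H(q)}(\bmu)&:=\frac{(-1)^{|\rho|-k}}{|\aut(\rho)|}\sum_{\sigma\in S_k}\
\sum_{0\le i_1\le\cdots\le i_k}q^{i_1\rho_{\sigma(1)}+\cdots+i_k\rho_{\sigma(k)}}.
\label{WH}
\end{align}
The empty list is allowed, and both its weights are $1$.

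\begin{definition}
A {\em configuration} $\BB$ with $l\ge0$ colours is a sequence of pairs of
sorted lists $(\bmu_1,\bnu_1),\dots,(\bmu_l,\bnu_l)$ such that the numbers
$\lambda_i:=\|\bmu_i\|+\|\bnu_i\|$ form a partition
$\lambda=(\lambda_1\ge\cdots\ge\lambda_l>0)$. The lists $\bmu_i$ and $\bnu_i$
hold the profiles of the branch points of colour $i$ in classes I and II,
respectively. The {\em type} of $\BB$ is $(d,e)$, where $d=|\lambda|$ and
$e=\sum_i\|\bmu_i\|$. Set
\begin{equation}
H^{(d,e)}_{(\bc,q)}(\mu,\nu):=(-1)^e\sum_{\BB\text{ of type }(d,e)}
m_\lambda(\bc)\Big(\prod_{i=1}^lW_{E(q)}(\bmu_i)W_{H(q)}(\bnu_i)\Big)
H(\BB,\mu,\nu),
\label{Hde}
\end{equation}
where $H(\BB,\mu,\nu)$ is the pure Hurwitz number for all the profiles in $\BB$
together with $\mu$ and $\nu$.
\end{definition}

The sum is finite, and the coverings it counts have Euler characteristic
$\ell(\mu)+\ell(\nu)-d$.

\begin{remark}\small
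\label{corrections}
The formula printed in \cite{H} lacks the sign $(-1)^e$, has an extra factor
$z_\nu$, and requires both lists of each colour to be nonempty, whereas only one
need be. Each of these would make the theorem false (Section~\ref{two}). We have
also made explicit that profiles and colours are listed by decreasing colength.
To sum over all orders instead, replace $|\aut(\rho)|$ by $k!$ and
$m_\lambda(\bc)$ by $|\aut(\lambda)|\,m_\lambda(\bc)/l!$.
\end{remark}

\begin{theorem}[{\cite[Theorem 2.5]{H}}]
\label{coverings}
For all $d$ and all $\mu,\nu$ of equal weight,
\begin{equation}
F^d_{M(q,t,\bc)}(\mu,\nu)=\sum_{e=0}^dH^{(d,e)}_{(\bc,q)}(\mu,\nu)\,t^e,
\label{FH}
\end{equation}
and this polynomial in $t$ has degree exactly $d$ unless it is zero.
Consequently,
\begin{equation}
\tau^{M(q,t,\bc,z)}(\bt,\bs)=\sum_{d\ge0}\sum_{e=0}^d\ \sum_{|\mu|=|\nu|}
z^dt^eH^{(d,e)}_{(\bc,q)}(\mu,\nu)\,p_\mu(\bt)p_\nu(\bs).
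\label{tauH}
\end{equation}
\end{theorem}

\begin{proof}
Taking the product over $b$ first in (\ref{Mn}) gives
\begin{equation}
M_n=\prod_{i\ge1}\Gamma(zc_i),\qquad
\Gamma(u):=\prod_{k\ge0}\frac{E(-tuq^k)}{E(-uq^k)}=\sum_{j\ge0}\Gamma_ju^j .
\label{Gamma}
\end{equation}
By Lemma~\ref{jucys}, $E(u)=1+\sum_{a\ge1}u^aE_a$ with
$E_a:=\sum_{\ell^*(\kappa)=a}C_\kappa$. Hence
\begin{equation}
\prod_{i\ge0}E(uq^i)
=\sum_{k\ge0}\ \sum_{a_1,\dots,a_k\ge1}\ \sum_{0\le i_1<\cdots<i_k}\
\prod_{r=1}^k(uq^{i_r})^{a_r}E_{a_r}
=\sum_{\bmu\text{ sorted}}u^{\|\bmu\|}W_{E(q)}(\bmu)C_\bmu .
\label{numerator}
\end{equation}
For the last equality, collect the sequences $(a_1,\dots,a_k)$ that are
rearrangements of a given partition $\rho$. Each occurs $|\aut(\rho)|$ times in
the sum over $\sigma$ in (\ref{WE}), and $E_{\rho_1}\cdots E_{\rho_k}$ is the sum
of $C_\bmu$ over the sorted lists with colengths $\rho$.

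For the denominator, use the geometric series
$E(-u)^{-1}=\sum_{m\ge0}\big(\sum_{a\ge1}(-1)^{a-1}u^aE_a\big)^m$. The expansion
is the same, except that the indices $i_r$ may now repeat and each $E_a$ carries
the sign $(-1)^{a-1}$. Thus
\begin{equation}
\prod_{i\ge0}E(-uq^i)^{-1}
=\sum_{\bnu\text{ sorted}}u^{\|\bnu\|}W_{H(q)}(\bnu)C_\bnu .
\label{denominator}
\end{equation}
Replacing $u$ by $-tu$ in (\ref{numerator}) and multiplying by
(\ref{denominator}), we get
\begin{equation}
\Gamma_j=\sum_{\|\bmu\|+\|\bnu\|=j}(-t)^{\|\bmu\|}
W_{E(q)}(\bmu)W_{H(q)}(\bnu)\,C_\bmu C_\bnu .
\label{Gammaj}
\end{equation}
By (\ref{expand}), with $\Phi=\Gamma$ and $y_i=c_i$,
\begin{equation}
\langle M_n\rangle_{\mu\nu}=\sum_\lambda z^{|\lambda|}m_\lambda(\bc)\,
\langle\Gamma_{\lambda_1}\cdots\Gamma_{\lambda_{\ell(\lambda)}}\rangle_{\mu\nu}.
\label{MnH}
\end{equation}
A choice of $\lambda$, and of one term of (\ref{Gammaj}) in each
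$\Gamma_{\lambda_i}$, is precisely a configuration $\BB$. The bracket of the
corresponding product of class sums is $H(\BB,\mu,\nu)$, by (\ref{hurwitz}). So
the coefficient of $z^dt^e$ in (\ref{MnH}) is (\ref{Hde}). Comparison with
(\ref{MnF}) proves (\ref{FH}), and Theorem~\ref{paths} then gives (\ref{tauH}).

Finally, by (\ref{M}), $g_j$ has degree $j$ in $t$, and its coefficient of
$(-t)^j$ is the $j$th elementary symmetric function of the products $c_iq^k$.
This is a nonzero series with nonnegative coefficients. Since
$m^\lambda_{\mu\nu}\ge0$, the coefficient of $t^d$ in (\ref{F}) vanishes only if
all the $m^\lambda_{\mu\nu}$ with $|\lambda|=d$ do.
\end{proof}

\section{Examples and special values of the parameters}
\label{examples}

The weights (\ref{WE}) and (\ref{WH}) are iterated geometric series, so they are
rational in $q$, with poles only at roots of unity. The same holds for the $g_j$,
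since
\begin{equation}
\log M(z)=\sum_{r\ge1}\frac{1-t^r}{1-q^r}\,\frac{p_r(\bc)z^r}{r}.
\end{equation}
Both theorems may therefore be specialized, coefficient by coefficient, to any
values of $t$ and the $p_r(\bc)$, and any $q$ that is not a root of unity.

\subsection{Two-sheeted coverings ($n=2$)}
\label{two}

Here $s_{(2)}=\frac12(p_1^2+p_2)$ and $s_{(1,1)}=\frac12(p_1^2-p_2)$, and their
coefficients in (\ref{tau}) are $M(z)$ and $M(-z)$. The coefficient of
$z\,p_2(\bt)p_1(\bs)^2$ in the $\tau$-function is therefore
\begin{equation}
\frac{g_1}{2}=\frac{(1-t)\,p_1(\bc)}{2(1-q)}.
\label{check}
\end{equation}
There are two configurations with $d=1$, each consisting of one simple branch
point, of class I or of class II. Both have weight $p_1(\bc)/(1-q)$ and pure
Hurwitz number $H((2),(2),(1,1))=\frac12$, so (\ref{Hde}) reproduces
(\ref{check}). Omitting the sign $(-1)^e$ would turn $1-t$ into $1+t$. A factor
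$z_\nu$ would double the answer. Requiring both classes in each colour would give
zero. This accounts for the three amendments in Remark~\ref{corrections}.

\subsection{Classical, complete and elementary weights}

For $t=q$ the product over $k$ in (\ref{M}) telescopes, leaving the classical
weight $\prod_i(1-zc_i)^{-1}$. For $t=0$ only the term $e=0$ of (\ref{FH})
survives. This is the weight $\prod_{i,k}(1-zc_iq^k)^{-1}$, with all branch
points in class II. Taking the coefficient of $(-t)^d$ instead selects $e=d$.
This is the weight $\prod_{i,k}(1+zc_iq^k)$, with all branch points in class I.

\subsection{Hall--Littlewood weights ($q=0$)}

Only the terms with all $i_r=0$ remain in (\ref{WE}) and (\ref{WH}). Thus
$W_{E(0)}$ is $1$ for $k\le1$ and $0$ otherwise, so each colour has at most one
branch point of class I. For class II,
$W_{H(0)}=(-1)^{|\rho|-k}\,k!/|\aut(\rho)|$.

\subsection{Jack weights ($q=t^\alpha$, $t\to1$)}

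In this limit $M(z)=\prod_i(1-zc_i)^{-1/\alpha}$. The proof of
Theorem~\ref{paths} applies unchanged to any series $M$ with constant term $1$.
In (\ref{Gamma}) we now have $\Gamma(u)=E(-u)^{-1/\alpha}$, and the binomial
series gives
\begin{equation}
\Gamma_j=(-1)^j\sum_{\substack{\bmu\text{ sorted}\\ \|\bmu\|=j}}
\binom{-1/\alpha}{k}\frac{k!}{|\aut(\rho)|}\,C_\bmu ,
\end{equation}
where $k$ is the length of the list $\bmu$ and $\rho$ its partition of
colengths. Substituting this into (\ref{MnH}) gives the weights of the
coverings.

\end{document}
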